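# Parabolic induction for twisted Yangians: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Nazarov constructed a functor from modules over $\mathfrak{so}_{2m}$ or $\mathfrak{sp}_{2m}$ to modules over an extended twisted Yangian. They proved that, after taking coinvariants, it turns parabolic induction into the tensor product. We give a short, self-contained proof, valid for arbitrary inducing modules. It yields a factorization for every standard parabolic subalgebra at once. We then recover their correspondence between intertwining operators and the extremal cocycle.

## 0. Introduction

The main structural theorem of *Twisted Yangians and Mickelsson Algebras II* [KN] is its Theorem 3.1, on parabolic induction. It is restated below as Theorem 1. It identifies the source and the target of the intertwining operators constructed in that paper.

**Previous proofs.** The twisted Yangian acts by a matrix $1+P(v+F)^{-1}Q$. Here $F$ is the matrix of generators of the Lie algebra, and $P,Q$ are matrices of Clifford generators.

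The proof in [KN, §3] starts from formulas for the six nonzero blocks of $(v+F)^{-1}$ modulo a left ideal. These are imported from [KN3, §3], where the symmetric version of the theorem takes three lemmas and five propositions. The proof then passes to coinvariants and, over several pages, reorders and cancels terms of degree up to six in the Clifford generators. The later paper [KN5] refers back to [KN3, KN] for the resulting description of the modules. I know of no other proof in the twisted case. The analogue for $\mathfrak{gl}_m$ is in [KN1, KN2], and [KN6] gives another route to the result of [KN1], through Hecke algebras.

**What is new.** We take coinvariants *before* inverting. Once the auxiliary space of columns is made into a module, each of $P$, $F$, $Q$ is a module map, and so descends to coinvariants separately. Only the descent of $F$ has to be computed, and this takes one line. The result is block triangular, and forward substitution gives the theorem. The block formulas for the resolvent and the subsequent cancellations are not needed.

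The whole proof is Section 2. It uses the Poincaré–Birkhoff–Witt theorem and the defining commutation relations, and no lemma of [KN] or its predecessors.

Two ingredients are known in other settings. Moving a Casimir tensor across coinvariants is a standard computation for degenerate affine Hecke algebras; see [AS] and [KN6, Theorem 1.3]. The forward substitution is the cascade factorization of transfer functions in linear systems theory [BGKV].

Sections 3 and 4 give consequences and are not needed for Theorem 1. The comparison with the Olshanski homomorphism [KN, §6] is independent of Theorem 1 and is not treated here.

## 1. Definitions and statement

The conventions are those of [KN]. Put $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case, where $n$ is even. Let $i\mapsto\tilde i$ be the involution $(12)(34)\cdots$ of $\{1,\dots,n\}$. Put $\theta_i=\epsilon^{i-1}$, so that $\theta_i\theta_{\tilde i}=\epsilon$. We write $X^\top$ for the usual transpose, and $X'_{ij}=\theta_i\theta_jX_{\tilde j\tilde i}$ for $n\times n$ matrices. All inverses are expanded as formal series in $u^{-1}$.

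### Lie algebras and Clifford algebras

Let $I_N=\{-N,\dots,-1,1,\dots,N\}$. Put $\epsilon_a=1$ for $a>0$ and $\epsilon_a=\epsilon$ for $a<0$. The Lie algebra $\mathfrak f_N$, equal to $\mathfrak{so}_{2N}$ or $\mathfrak{sp}_{2N}$, is spanned by
$$F_{ab}=e_{ab}-\epsilon_a\epsilon_b\,e_{-b,-a}\qquad(a,b\in I_N),$$
where the $e_{ab}$ are matrix units. Let $F=(F_{ab})$, a matrix over $U(\mathfrak f_N)$.

Let $\Lambda_N$ be the Grassmann algebra on the variables $x_{ai}$, where $1\le a\le N$ and $1\le i\le n$. The $x_{ai}$ and the left derivations $\partial_{ai}$ generate the Clifford algebra $C_N=\operatorname{End}\Lambda_N$. For $a>0$ put
$$p_{-a,i}=x_{ai},\qquad q_{-a,i}=\partial_{ai},\qquad p_{ai}=\theta_i\partial_{a\tilde i},\qquad q_{ai}=\theta_ix_{a\tilde i}.$$
Let $P$ be the $n\times 2N$ matrix with $P_{ia}=p_{ai}$, and let $Q$ be the $2N\times n$ matrix with $Q_{ai}=q_{ai}$. The classical action [H] of $\mathfrak f_N$ on $\Lambda_N$ is
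$$\zeta(F_{ab})=(QP)_{ab}-\tfrac n2\,\delta_{ab}.\tag{1}$$

For $X\in\mathfrak f_N$ we have
$$[X,F]=X^\top F-FX^\top,\qquad[\zeta(X),Q]=X^\top Q,\qquad[\zeta(X),P]=-PX^\top.\tag{2}$$
The commutators are taken entrywise, and $X^\top$ is a numerical matrix. The first identity is the commutation rule of $\mathfrak f_N$. The other two follow from (1), using $p_{ai}q_{bj}+q_{bj}p_{ai}=\delta_{ab}\delta_{ij}$ and $q_{ai}=\epsilon_a\theta_i\,p_{-a,\tilde i}$.

Let $E=(E_{ab})$ be the matrix of standard generators of $U(\mathfrak{gl}_l)$, and put
$$Z(u)=\operatorname{tr}\,(u+E)^{-1}.$$
The element $E_{ab}$ acts on $\Lambda_l$ as $\sum_kx_{ak}\partial_{bk}$.

### The functors

The Yangian $Y(\mathfrak{gl}_n)$ is generated by the coefficients of an $n\times n$ matrix $T(u)$, subject to the RTT relation. For $\mathfrak g_n=\mathfrak{so}_n$ or $\mathfrak{sp}_n$, the extended twisted Yangian $X(\mathfrak g_n)$ is generated by the coefficients of a matrix $S(u)$, subject to the reflection equation; see [MNO]. The tensor product of an $X(\mathfrak g_n)$-module and a $Y(\mathfrak{gl}_n)$-module is an $X(\mathfrak g_n)$-module through the coaction
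$$S_{ij}(u)\mapsto\sum_{g,h}S_{gh}(u)\otimes T'_{ig}(-u)\,T_{hj}(u).\tag{3}$$

Define matrices over $U(\mathfrak f_N)\otimes C_N$ and $U(\mathfrak{gl}_l)\otimes C_l$ by
$$\mathsf S_N(u)=1+P\bigl(u+\tfrac\epsilon2-N+F\bigr)^{-1}Q,$$
$$\mathsf T_l(u)_{ij}=\delta_{ij}+\sum_{a,b=1}^l(u-E^\top)^{-1}_{ab}\,x_{ai}\partial_{bj}.$$
For an $\mathfrak f_N$-module $M$, the bimodule $\mathcal F_N(M)$ is $M\otimes\Lambda_N$, with $S(u)$ acting as $\mathsf S_N(u)$. For a $\mathfrak{gl}_l$-module $U$, the bimodule $\mathcal E^z_l(U)$ is $U\otimes\Lambda_l$, with $T(u)$ acting as $\mathsf T_l(u+z)$. The Lie algebras act diagonally.

Our proof does not use the fact that $\mathsf S_N$ and $\mathsf T_l$ satisfy the Yangian relations. We will deduce that fact in Section 3.

### The theorem

Let $m\ge0$ and $l\ge1$. Embed $\mathfrak f_m\oplus\mathfrak{gl}_l$ in $\mathfrak f_{m+l}$, with $E_{ab}=F_{m+a,m+b}$. Let $\mathfrak q$ be spanned by the $F_{ab}$ with $a>m\ge b$, and let $\mathfrak q'$ be spanned by the corresponding $F_{ba}$.

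Take any $\mathfrak f_m$-module $V$ and any $\mathfrak{gl}_l$-module $U$. (For $m=0$, [KN] takes $V=\mathbb C$.) Let $V\boxtimes U$ be the $\mathfrak f_{m+l}$-module induced from $V\otimes U$, on which $\mathfrak q'$ acts as zero. For any module $K$ write $K_{\mathfrak q}=K/\mathfrak qK$.

**Theorem 1** ([KN, Theorem 3.1]). *Put $z=m-\epsilon/2$. The map*
$$\mathcal F_m(V)\otimes\mathcal E_l^z(U)\to\mathcal F_{m+l}(V\boxtimes U)_{\mathfrak q},\qquad y\otimes\psi\otimes y'\otimes\psi'\mapsto[\,y\otimes y'\otimes\psi\psi'\,],$$
*is an isomorphism of bimodules over $\mathfrak f_m\oplus\mathfrak{gl}_l$ and $X(\mathfrak g_n)$, when the actions on the source are modified as follows:*

- *the action of $E_{ab}$ is shifted by $-\frac n2\delta_{ab}$;*
- *the action (3) of $S(u)$ is multiplied by $1+Z(u-z-l)$, acting on $U$.*

## 2. Proof

It costs nothing to treat a general parabolic subalgebra. Split $I_N$ into consecutive intervals $J_1<\dots<J_r$ that are permuted by $a\mapsto-a$. Write $a\succ b$ if $a$ lies in a later interval than $b$, and $a\sim b$ if they lie in the same interval. Then
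$$\mathfrak f_N=\mathfrak q\oplus\mathfrak l\oplus\mathfrak q',$$
where the summands are spanned by the $F_{ab}$ with $a\succ b$, $a\sim b$ and $a\prec b$ respectively.

Let $F_k$, $P_k$, $Q_k$ be the diagonal block of $F$, the columns of $P$, and the rows of $Q$ indexed by $J_k$. Put
$$v=u+\tfrac\epsilon2-N,\qquad d_k=\sum_{a\,:\,a\succ b}(1-\epsilon\,\delta_{a,-b})\quad\text{for }b\in J_k.\tag{4}$$
The number $d_k$ does not depend on the choice of $b$.

Let $L$ be any $\mathfrak l$-module, let $\mathfrak q'$ act on it as zero, and let $M\supset L$ be the induced $\mathfrak f_N$-module. Write $\Lambda=\Lambda_N$.

**Proposition 2.** *The entries of $\mathsf S_N(u)$ commute with $\mathfrak f_N$ on $M\otimes\Lambda$. The natural map $L\otimes\Lambda\to(M\otimes\Lambda)_{\mathfrak q}$ is an isomorphism of $\mathfrak l$-modules. Under it, $\mathsf S_N(u)$ acts as*
$$S_r\cdots S_2S_1,\qquad\text{where}\quad S_k=1+P_k\,(v+d_k+F_k)^{-1}Q_k.$$

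*Proof.* **Step 1: coinvariants.** For every $\mathfrak f_N$-module $K$, the map
$$L\otimes K\to(M\otimes K)_{\mathfrak q},\qquad w\otimes y\mapsto[w\otimes y],\tag{5}$$
is $\mathfrak l$-equivariant and natural in $K$. It is also bijective. Indeed, $M=U(\mathfrak q)\otimes L$ by the Poincaré–Birkhoff–Witt theorem, and the inverse of (5) is $[Xw\otimes y]\mapsto w\otimes X^\dagger y$, where $\dagger$ is the antipode of $U(\mathfrak q)$.

**Step 2: three module maps.** Let $A$ be the space of columns, with basis $e_a$ for $a\in I_N$. Let $X\in\mathfrak f_N$ act on $A$ as $-X^\top$. The identities (2) say exactly that the following are maps of $\mathfrak f_N$-modules:
$$\begin{aligned}
F&:M\otimes A\to M\otimes A,&\quad w\otimes e_b&\mapsto\textstyle\sum_aF_{ab}w\otimes e_a,\\
\mathbf q_j&:\Lambda\to A\otimes\Lambda,&\psi&\mapsto\textstyle\sum_ae_a\otimes q_{aj}\psi,\\
\mathbf p_i&:A\otimes\Lambda\to\Lambda,&e_a\otimes\psi&\mapsto p_{ai}\psi.
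\end{aligned}$$
The series $\mathsf S_N(u)_{ij}-\delta_{ij}$ is the composition
$$M\otimes\Lambda\xrightarrow{\,1\otimes\mathbf q_j\,}M\otimes A\otimes\Lambda\xrightarrow{\,(v+F)^{-1}\otimes1\,}M\otimes A\otimes\Lambda\xrightarrow{\,1\otimes\mathbf p_i\,}M\otimes\Lambda.$$
So it commutes with $\mathfrak f_N$. This holds for any module $M$, induced or not.

Now take coinvariants of each arrow, and use (5) with $K=\Lambda$ and $K=A\otimes\Lambda$. By naturality, the outer arrows become $1\otimes\mathbf q_j$ and $1\otimes\mathbf p_i$ again. Hence $\mathsf S_N(u)$ acts on $L\otimes\Lambda$ as
$$1+P\,(v+\bar F)^{-1}Q,\tag{6}$$
where $\bar F$ is the operator induced by $F\otimes1$ on $L\otimes A\otimes\Lambda$. We view $\bar F$ as a matrix over $\operatorname{End}(L\otimes\Lambda)$.

**Step 3: the matrix $\bar F$.** For $w\in L$, the operator $F\otimes1$ sends $w\otimes e_b\otimes\psi$ to $\sum_aF_{ab}w\otimes e_a\otimes\psi$. The terms with $a\prec b$ vanish. The terms with $a\sim b$ already lie in $L\otimes A\otimes\Lambda$.

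If $a\succ b$, then $F_{ab}\in\mathfrak q$. In the coinvariants it can therefore be moved to the other two factors, with a change of sign. Since $F_{ab}^\top e_a=(1-\epsilon\delta_{a,-b})e_b$, formula (1) gives
$$F_{ab}w\otimes e_a\otimes\psi\;\equiv\;(1-\epsilon\delta_{a,-b})\,w\otimes e_b\otimes\psi\;-\;w\otimes e_a\otimes(QP)_{ab}\psi.$$
So $\bar F$ is block lower triangular, with blocks
$$\bar F_{kk}=F_k+d_k,\qquad\bar F_{kj}=-Q_kP_j\quad(k>j).$$

**Step 4: forward substitution.** Let $Y=(v+\bar F)^{-1}Q$, with blocks $Y_1,\dots,Y_r$. Put $\Sigma_k=1+\sum_{j\le k}P_jY_j$. Then $\Sigma_0=1$, and $\Sigma_r$ is the matrix (6). The $k$-th block row of the equation $(v+\bar F)Y=Q$ reads
$$(v+d_k+F_k)\,Y_k=Q_k\Sigma_{k-1}.$$
Therefore $\Sigma_k=\Sigma_{k-1}+P_kY_k=S_k\Sigma_{k-1}$. ∎

To recognize one of the factors we need a known identity [KN, Lemma 1.3], which we prove.

**Lemma 3.** *Let $G=(v+E)^{-1}$. Then $Z(v)=\operatorname{tr}G$ is central, and*
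$$G^\top=(1+Z(v))\,(v+l+E^\top)^{-1}.$$

*Proof.* The rule $[E_{ab},G_{cd}]=\delta_{bc}G_{ad}-\delta_{ad}G_{cb}$ holds with $E$ in place of $G$. By the Leibniz rule it holds for all powers of $E$, and hence for $G$. It shows that $\operatorname{tr}G$ is central, and that
$$\sum_cE_{ca}G_{bc}=(GE)_{ba}+\delta_{ab}Z(v)-l\,G_{ba}.$$
Since $GE=1-vG$, this says that $(v+l+E^\top)G^\top=1+Z(v)$. ∎

**Proof of Theorem 1.** Apply Proposition 2 with $N=m+l$, $L=V\otimes U$, and the intervals
$$J_-=\{a<-m\},\qquad J_0=I_m,\qquad J_+=\{a>m\}.$$
If $m=0$, the middle interval is empty and contributes the factor $1$.

Identify $\Lambda_m\otimes\Lambda_l$ with $\Lambda_{m+l}$ by multiplication. Below, $x_{ai}$ and $\partial_{ai}$ refer to the factor $\Lambda_l$. All the operators involved are even, so this identification creates no signs.

The map in the theorem is then the isomorphism of Proposition 2. By (1), the action of $\mathfrak f_m\oplus\mathfrak{gl}_l$ is the stated one. The matrix $S(u)$ acts as $S_+S_0S_-$, and (4) gives
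$$v=u-z-l,\qquad d_+=0,\qquad d_0=l,\qquad d_-=2m+l-\epsilon.$$

Since $v+d_0=u+\frac\epsilon2-m$, we have $S_0=\mathsf S_m(u)$.

Since $v+d_-=u+z$ and $F_{-m-a,-m-b}=-E_{ba}$, we have $S_-=\mathsf T_l(u+z)$.

For the last factor, use one anticommutation and then Lemma 3, noting that $v+l=u-z$:
$$\begin{aligned}
(S_+)_{ij}&=\delta_{ij}+\theta_i\theta_j\sum_{a,b}G_{ab}\,\partial_{a\tilde i}\,x_{b\tilde j}\\
&=(1+Z(v))\,\delta_{ij}-\theta_i\theta_j\sum_{a,b}G_{ab}\,x_{b\tilde j}\,\partial_{a\tilde i}\\
&=(1+Z(v))\,\theta_i\theta_j\,\mathsf T_l(-u+z)_{\tilde j\tilde i}.
\end{aligned}$$

Thus $S(u)$ acts as
$$(1+Z(u-z-l))\;\mathsf T_l'(-u+z)\;\mathsf S_m(u)\;\mathsf T_l(u+z).$$
The entries of $\mathsf S_m$ act on $V\otimes\Lambda_m$, and those of $\mathsf T_l$ act on $U\otimes\Lambda_l$. So this is the action (3), multiplied by $1+Z(u-z-l)$. ∎

## 3. Verma modules and the Yangian relations

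### Verma modules

Take $N=m$ and let all the intervals be singletons. Then $\mathfrak q\oplus\mathfrak l\oplus\mathfrak q'$ is the triangular decomposition $\mathfrak n\oplus\mathfrak h\oplus\mathfrak n'$, with the positive roots in $\mathfrak n'$.

Put $\bar a=m+1-a$. A weight $\mu$ has labels $\mu_a=\mu(F_{-\bar a,-\bar a})$. The half-sum $\rho$ of the positive roots has labels $\rho_a=\bar a-\frac{1+\epsilon}2$. Put $z_a=\mu_a+\rho_a-\frac12$, and
$$t_a(u;z)_{ij}=\delta_{ij}+\frac{x_{\bar ai}\,\partial_{\bar aj}}{u+z},\qquad g(u)=\prod_{a=1}^m\frac{u-z_a}{u-z_a-1}.$$

For $c>0$, formula (4) gives $d_c=m-c$ and $d_{-c}=m+c-1-\epsilon$. So for the Verma module $M_\mu$, the factors in Proposition 2 are
$$S_{-\bar a}=1+\frac{P_{-\bar a}Q_{-\bar a}}{u+z_a}=t_a(u;z_a),\qquad S_{\bar a}=1+\frac{P_{\bar a}Q_{\bar a}}{u-z_a-1}=\frac{u-z_a}{u-z_a-1}\,t_a'(-u;z_a).\tag{7}$$
Hence $\mathsf S_m(u)$ acts on $(M_\mu\otimes\Lambda)_{\mathfrak n}\cong\Lambda$ as
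$$g(u)\,t'(-u)\,t(u),\qquad t(u)=t_m(u;z_m)\cdots t_1(u;z_1).\tag{8}$$
This is [KN, Corollary 2.6].

### The Yangian relations

We use three standard facts from [MNO].

- The evaluation matrices $t_a$ satisfy the RTT relation.
- So does a product of solutions whose entries commute with each other.
- If $t$ satisfies the RTT relation and $g$ is a scalar series, then $g(u)t'(-u)t(u)$ satisfies the reflection equation.

Substitute $\mathsf S_m$ into the reflection equation, and let $Y\in U(\mathfrak f_m)\otimes C_m$ be any coefficient of the difference of the two sides. By (8), $Y$ acts as zero on every $(M_\mu\otimes\Lambda)_{\mathfrak n}$. It therefore acts as zero on $(V\otimes\Lambda)_{\mathfrak n}$ for every finite-dimensional simple module $V$.

By Step 2, $Y$ is an endomorphism of the semisimple module $V\otimes\Lambda$. Its image is a direct summand with zero $\mathfrak n$-coinvariants, so the image is zero. The finite-dimensional simple modules of a reductive Lie algebra separate the elements of its enveloping algebra (Harish-Chandra; see [D, §2.5]). Hence $Y=0$, and $\mathsf S_m$ satisfies the reflection equation.

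For $\mathsf T_l$, repeat the proof of Proposition 2 with $v=u$, keeping only the negative indices. The Lie algebra is then $\mathfrak{gl}_l$, spanned by the $F_{-a,-b}=-E_{ba}$. For a Verma module, $\mathsf T_l$ acts on the coinvariants as a product of $l$ evaluation matrices. The same argument now gives the RTT relation.

### Twisting by the hyperoctahedral group

Let $\sigma$ be a signed permutation of $1,\dots,m$. Write $\sigma^{-1}(a)=\delta_a\,\pi(a)$, with $\delta_a=\pm1$ and $\pi(a)>0$. Put $\sigma\circ\mu=\sigma(\mu+\rho)-\rho$. Let $\Lambda^\sigma$ be $\Lambda$, with $C_m$ acting through the automorphism
$$x_{\bar ai}\mapsto\theta_i\partial_{\bar a\tilde i},\qquad\partial_{\bar ai}\mapsto\theta_ix_{\bar a\tilde i}\qquad\text{whenever }\delta_a=-1.$$

The proof of Proposition 2 works for any $C_m$-module, so it applies to $M_{\sigma\circ\mu}\otimes\Lambda^\sigma$. The parameter $z_a$ becomes $z_{\pi(a)}$ if $\delta_a=1$, and $-z_{\pi(a)}-1$ if $\delta_a=-1$. In the second case the two denominators in (7) are exchanged, and the automorphism exchanges the two numerators. So (8) still holds, with the same $g(u)$, and with the factor of $t(u)$ indexed by $a$ replaced by
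$$t_a(u;z_{\pi(a)})\quad\text{if }\delta_a=1,\qquad\qquad t'_a(-u;z_{\pi(a)})\quad\text{if }\delta_a=-1.\tag{9}$$

Fix $\nu_1,\dots,\nu_m\in\{0,\dots,n\}$ and put $\lambda_a=\mu_a+\frac n2-\nu_a$. By (1), the subspace of weight $\sigma\circ\lambda$ consists of the elements of degree $\nu_{\pi(a)}$ in the variables $x_{\bar ai}$, for each $a$. This is [KN, Proposition 5.4].

## 4. The extremal cocycle

For completeness we finish the derivation of the correspondence in [KN, §5]. This section condenses the argument given there; a uniform treatment is also in [KN5, §3]. I claim no new idea in it.

Put $B=U(\mathfrak f_m)\otimes C_m$, and embed $\mathfrak f_m$ in $B$ diagonally. Let $\bar B$ be the localization of $B$ at the elements $\eta^\vee+k$, where $\eta$ is a root and $k\in\mathbb Z$.

The generators $\sigma_1,\dots,\sigma_m$ of the hyperoctahedral group lift to automorphisms $\tilde\sigma_a$ of $B$, which act on the indices from $I_m$ in $F,P,Q$. For $a<m$, the lift exchanges $\pm\bar a$ with $\pm\overline{a+1}$. The lift $\tilde\sigma_m$ sends the index $-1$ to $1$, and sends $1$ to $-1$ with a factor $\epsilon$. These automorphisms commute with $\zeta$ and fix $\mathsf S_m(u)$. Reduced words define $\tilde\sigma$ for every $\sigma$.

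For a simple root $\alpha$, with reflection $s$ and $\mathfrak{sl}_2$-triple $e,f,h$, put
$$\xi_\alpha(Y)=\sum_{k\ge0}\frac1{k!\,h^{(k)}}\,e^k(\operatorname{ad}f)^k(Y)\quad(Y\in B),\qquad h^{(k)}=h(h-1)\cdots(h-k+1).$$
We quote the general facts that define the extremal cocycle [Z, KO].

- The map $\xi_\alpha\tilde s$ induces an operator $\check\xi_s$ on $\bar B/\mathfrak n\bar B$.
- For $H,H'$ in the localized $U(\mathfrak h)$ we have $\check\xi_s(HYH')=(s\circ H)\,\check\xi_s(Y)\,(s\circ H')$, where $(s\circ H)(\mu)=H(s\circ\mu)$. We call this the shift rule.
- The operators $\check\xi_s$ satisfy the braid relations.

This defines $\check\xi_\sigma$ for $\sigma$ in the Weyl group. In the orthogonal case one also puts $\check\xi_{\sigma_m\sigma}=\tilde\sigma_m\check\xi_\sigma$.

Assume that $\mu(\eta^\vee)\notin\mathbb Z$ for all roots $\eta$. Then $\bar B$ acts on $M_{\sigma\circ\mu}\otimes\Lambda^\sigma$, with cyclic vector $w_\sigma=1_{\sigma\circ\mu}\otimes1$.

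The ordering $1,3,5,\dots,6,4,2$ of $\{1,\dots,n\}$ is reversed by $i\mapsto\tilde i$. Let $K_a$ consist of its first $\nu_a$ terms, and put $\phi=\prod_a\prod_{k\in K_a}x_{\bar ak}$.

**Theorem 4** ([KN, Theorem 5.3 and Proposition 5.9]). *The rule $[Yw_1]\mapsto[\check\xi_\sigma(Y)w_\sigma]$ defines an $X(\mathfrak g_n)$-intertwiner*
$$(M_\mu\otimes\Lambda)_{\mathfrak n}\to(M_{\sigma\circ\mu}\otimes\Lambda^\sigma)_{\mathfrak n}.$$
*It sends weight $\lambda$ to weight $\sigma\circ\lambda$, and*
$$[\phi\,w_1]\mapsto[\tilde\sigma(\phi)\,w_\sigma]\;\prod_\eta\frac{(\lambda+\rho)(\eta^\vee)}{(\mu+\rho)(\eta^\vee)}.$$
*The product is over the roots $\eta>0$ with $\sigma\eta<0$ and $(\lambda-\mu)(\eta^\vee)<0$.*

After the common factor $g(u)$ is cancelled, this is an intertwiner between the tensor products (8) and (9).

*Proof.* In the orthogonal case, $\tilde\sigma_m$ preserves $\mathfrak n$, $\mathfrak n'$ and $\rho$, and carries the annihilator of $w_\sigma$ to that of $w_{\sigma_m\sigma}$. So in both cases it suffices to treat one step from $\sigma$ to $\tau=s\sigma$ in the Weyl group, where $\eta=\sigma^{-1}\alpha>0$.

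*The map is well defined.* The annihilator of $1\in\Lambda^\sigma$ in $C_m$ is generated by $\mathfrak d_\sigma=\tilde\sigma(\operatorname{span}\{\partial_{ai}\})$. By (1), a root vector whose root is $\sigma$ of a positive root kills this vector, and its adjoint action preserves $\mathfrak d_\sigma$. This applies to $e$ for $\sigma$, and to $f$ for $\tau$.

Put $\kappa=(\frac n2,\dots,\frac n2)$, and let $\mathfrak n'_\alpha$ be the sum of the positive root spaces other than $\mathbb Ce$. The annihilator of $w_\sigma$ is generated by:

1. the space $\mathfrak n'_\alpha\otimes1+1\otimes\mathfrak d_\sigma$;
2. the diagonal element $e$;
3. the diagonal elements $H-(\sigma\circ(\mu+\kappa))(H)$, for $H\in\mathfrak h$.

We show that $\check\xi_s$ maps their left multiples into $\operatorname{Ann}w_\tau+\mathfrak n\bar B$. By the shift rule, it suffices to take multipliers from $B$.

The automorphism $\tilde s$ takes the first space to $\mathfrak n'_\alpha\otimes1+1\otimes\mathfrak d_\tau$. That space kills $w_\tau$ and is stable under $\operatorname{ad}f$, which settles the first case.

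For the second case, note that $e^kf=fe^k+k(h-k+1)e^{k-1}$. This gives $\xi_\alpha(fY)\equiv\xi_\alpha([f,Y])$ modulo $f\bar B$. Hence $\xi_\alpha(Yf)\in\mathfrak n\bar B$, and $\tilde s(e)$ is a multiple of $f$.

The third case follows from the shift rule, and so does the statement on weights. The map is an intertwiner because $\mathsf S_m(u)$ commutes with $e,f,h$ and is fixed by $\tilde s$.

*The multiplier.* The vector $\phi\in\Lambda$ has weight $\omega=\lambda-\mu$. We claim that it is killed by the root vector of $\gamma$ whenever $\omega(\gamma^\vee)\ge0$. The root vectors act as
$$\sum_kx_{\bar ak}\partial_{\bar bk},\qquad\sum_k\theta_k\partial_{\bar ak}\partial_{\bar b\tilde k},\qquad\sum_k\theta_kx_{\bar a\tilde k}x_{\bar bk}.$$
In these three cases the inequality gives, respectively, $K_b\subset K_a$, $K_a\cap\tilde K_b=\emptyset$, and $K_a\cup\tilde K_b=\{1,\dots,n\}$. In each case every summand kills $\phi$, which proves the claim.

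Put $y=\tilde\tau(\phi)\cdot1\in\Lambda^\tau$. Its $h$-weight is $r=-\omega(\eta^\vee)$. By the claim, $fy=0$ if $r\le0$, and $ey=0$ if $r\ge0$. Since $f$ kills $1\in\Lambda^\tau$ and $e$ kills $1_{\tau\circ\mu}$, we have
$$\xi_\alpha(\tilde\tau\phi)\,w_\tau=1_{\tau\circ\mu}\otimes\sum_k\frac{e^kf^ky}{k!\,c^{(k)}},\qquad c=(\tau\circ\lambda)(h)=-(\lambda+\rho)(\eta^\vee)-1.$$
If $r\le0$, the sum equals $y$. If $r>0$, then $e^kf^ky=k!\,r^{(k)}y$, and the sum is $y$ multiplied by
$$\sum_{k=0}^r\frac{r^{(k)}}{c^{(k)}}=\frac{c+1}{c+1-r}=\frac{(\lambda+\rho)(\eta^\vee)}{(\mu+\rho)(\eta^\vee)}.$$
The first equality follows by induction on $r$. Finally, the positive roots made negative by $\tau$ are those made negative by $\sigma$, together with $\eta$. ∎
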